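\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\frp}{\mathbin{\Box}}
\newcommand{\cw}{\mathcal W}
\newcommand{\ccr}{\mathcal R}
\newcommand{\cm}{\mathcal M}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Universality of the weak order on matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite poset is isomorphic to an open interval in the
rank-preserving weak order on matroids of rank three. The matroids in the
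interval can be taken to be irreducible with respect to free product and
representable over every infinite field. Every finite poset also occurs
as an open interval of isomorphism classes of matroids, and of oriented
matroids, again in rank three. The construction is efficient, and shows
that the M\"obius function of the weak order is GapP-complete and that its
covering relation is coNP-complete. We also settle, in the negative, the
problems of Crapo and Schmitt on the supports of their primitive elements
of the matroid-minor coalgebra and Hopf algebra: unless the polynomial
hierarchy collapses, these supports have no characterization at any level
of it.
\end{abstract}

\maketitle

\section{Introduction}

The weak order compares two matroids of equal rank on the same set by
inclusion of their families of bases. It is the combinatorial form of
the relation between a configuration of points and its specializations.
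It is also the inclusion order on matroid base polytopes, and the order
with respect to which one speaks of the freest matroid satisfying a list
of conditions. Its systematic study goes back to Lucas \cite{lu:wmc};
see \cite{kung:wm} for a survey, and \cite{jata:mmw, buta:mmc} for recent
work on maximal elements. The corresponding poset of oriented matroids is
the {\it MacPhersonian}, which Dobbins \cite{do:heg} has shown to have, in
rank three, the homotopy type of the real Grassmannian.

The weak order also governs the matroid-minor Hopf algebra of
\cite{sc:iha}. Crapo and Schmitt proved in \cite{crsc:uft} that, in
characteristic zero, this Hopf algebra is cofree, with primitive elements
indexed by the matroids that are irreducible under the {\it free product}
\cite{crsc:fpm}. In \cite{crsc:pem} they attached two primitive elements,
$w_M$ and $r_M$, to each irreducible $M$. The coefficients of $w_M$ are
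values of the M\"obius function of the weak order, and those of $r_M$ are
values of the M\"obius function of its reducible part. They asked for
methods of computing these functions, for a characterization of the
matroids that occur in $r_M$, and for a characterization of those that
cancel when $r_M$ is projected to isomorphism classes. Behind all three
questions lies a more basic one: which posets are intervals of the weak
order? The familiar examples, such as Boolean algebras and dual partition
lattices, are well behaved. On the other hand, Hartmanis \cite{ha:tet}
embedded every finite lattice as a sublattice of the lattice of linear
spaces on a finite set, and Sturmfels \cite{st:msg} found weak maps of
representable matroids that do not come from specializing coordinates.
An embedding, however, gives no control over the matroids lying between
its members, and so says nothing about intervals or M\"obius functions.

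In this article we answer the basic question completely. Every finite
poset is an open interval in the weak order on matroids of rank three,
whether the matroids are labeled, unlabeled or oriented (Theorems
\ref{thm:main} and \ref{thm:oriented}). The statement concerns
isomorphism of posets, with no stabilization or passage to homotopy type.
As in Mn\"ev's universality theorem for realization spaces \cite{mn:utc},
the proof rests on configurations for addition and multiplication, in the
tradition of von Staudt. Here no field is present. A variable records only
whether two elements are parallel, and the configurations are arranged so
that the matroid axioms alone carry out the arithmetic and leave no room
for any other intermediate matroid.

It follows that the coefficients of $w_M$ are as hard to compute as any
difference of two counting functions. We then treat $r_M$ by a separate
argument. We give a formula for it in terms of closure operators, make
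the formula explicit for sparse paving matroids, and deduce that each of
the two characterization problems of \cite{crsc:pem} is as hard as exact
counting (Corollary \ref{cor:support}). Our answers to these problems are
therefore negative, subject to the standard assumption that the
polynomial hierarchy does not collapse. The universality theorems
themselves are unconditional.

\section{Posets and counting problems}

We collect here the facts about posets and complexity that are used
later. The two theorems are standard and the two propositions are
elementary. All posets are finite. For $x<z$ we write $[x,z]$ and $(x,z)$
for the closed and open intervals, and we write $\chi(P)$ for the Euler
characteristic of the complex of chains of $P$. The following is Philip
Hall's theorem; see \cite{ro:fct}.

\begin{thm}\label{thm:hall}
If $x<z$, then $\mu(x,z)$ is the sum of $(-1)^k$ over all chains
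$x=x_0<\cdots<x_k=z$. Equivalently, $\mu(x,z)=\chi((x,z))-1$.
\end{thm}

By a {\it formula} we mean a Boolean formula $\phi$ in conjunctive normal
form, in variables $v_1,\dots,v_k$ with $k\geq 1$, having no empty
clause. We denote by $\Sol(\phi)\subseteq\{0,1\}^k$ its set of satisfying
assignments, ordered componentwise, and we put
$$
\gap(\phi)=\sum_{v\in\Sol(\phi)}(-1)^{v_1}.
$$

\begin{pro}\label{pro:sol}
Every poset is isomorphic to $\Sol(\phi)$, for some formula $\phi$.
\end{pro}
\begin{proof}
The indicator vectors of principal order ideals embed the poset in some
$\{0,1\}^k$. Each vector outside the image can be excluded by one clause.
\end{proof}

The class GapP consists of the differences of two functions in \#P
\cite{ffk:gdc}. The problem of deciding whether $\gap(\phi)=0$ is complete
for the {\it exact counting} class ${\rm C}_={\rm P}$. The first part of
the next theorem is the parsimonious form of the Cook--Levin theorem. The
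second follows from Toda's theorem \cite{to:pph}, since the answer to a
counting query can be guessed and then checked by exact counting.

\begin{thm}\label{thm:gap}
For each $f$ in {\rm GapP} there is a polynomial-time map $t\mapsto\phi_t$
with $f(t)=\gap(\phi_t)$. If a ${\rm C}_={\rm P}$-hard problem belongs to
the polynomial hierarchy, then the hierarchy collapses.
\end{thm}

\begin{pro}\label{pro:euler}
Given $\phi$, one can construct in polynomial time a formula $\psi$ with
$\chi(\Sol(\psi))=\gap(\phi)$.
\end{pro}
\begin{proof}
Let $Q\subseteq\{0,1\}^5$ be a copy of the poset with two minimal and three
maximal elements, each of the former below each of the latter; then
$\chi(Q)=-1$. Adjoin to $\phi$ variables $\bar v_j$ and $y_1,\dots,y_5$,
with clauses requiring that $\bar v_j=1-v_j$ for all $j$, that $y=0$ if
$v_1=0$, and that $y\in Q$ if $v_1=1$. Solutions with different $v$ are
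incomparable. Hence $\Sol(\psi)$ is the disjoint union of a point for each
$v\in\Sol(\phi)$ with $v_1=0$, and a copy of $Q$ for each with $v_1=1$.
\end{proof}

\section{The weak order and the free product}

For matroids $M$ and $N$ on a set $S$, we write $M\leq N$ if all bases of
$M$ are bases of $N$. Equivalently, the ranks agree and every dependent
set of $N$ is dependent in $M$. The resulting poset is denoted by $\cw$,
and the filter $\{N: N\geq M\}$ by $\cw_M$. We write $e_M$ for the
isomorphism class of $M$, and $\cm$ for the poset of such classes, in which
$e_M\leq e_N$ when $M$ lies below some copy of $N$. In statements about
complexity, a matroid of rank three is given by the list of its bases.

A {\it point} of a loopless matroid is a parallel class, and a {\it long
line} is a flat of rank two that contains at least three points. A
loopless matroid of rank at most three is determined by its points and
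long lines. The only conditions on the long lines are that each contain
at least three points and that no two share more than one point.

For a matroid $M$ on $S$ and $U\subseteq S$, let $\varphi_U(M)$ be the free
product $M|U\frp M/U$. We need only the following description, from
\cite[Section 3]{crsc:pem}: a set $B$ whose size is the rank of $M$ is a
basis of $\varphi_U(M)$ if and only if
\begin{equation}\label{eq:phi}
B\cap U \text{ is independent in } M
\qquad\text{and}\qquad B\cup U \text{ spans } M.
\end{equation}
In particular $M\leq\varphi_U(M)$. A nonempty matroid $M$ is {\it reducible}
if $M=\varphi_U(M)$ for some nonempty proper subset $U$, and {\it
irreducible} otherwise. For such $U$, the matroid $\varphi_U(M)$ is always
reducible.

\begin{lem}\label{lem:irred}
A loopless matroid of rank at least two, in which every element is
parallel to another, is irreducible.
\end{lem}
\begin{proof}
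Let $U$ be a nonempty proper subset. It suffices to find a set $B$ of the
right size that satisfies \eqref{eq:phi} and contains two parallel
elements $e,e'$. If $U$ spans, choose $e\notin U$ and complete $\{e,e'\}$
by elements of $U$, keeping $B\cap U$ independent. If $U$ does not span,
choose $e$ outside its closure, take a basis containing $e$ and some
$u\in U$, and replace $u$ by $e'$.
\end{proof}

\section{Networks}

Let $S$ be a set partitioned into at least four {\it cells}, each of which
is a singleton or a {\it pair} $\{x,x'\}$. We name a pair by its unprimed
element. A {\it state} is a function $s$ from the pairs to $\{0,1\}$; the
pair $x$ is {\it split} if $s(x)=1$ and {\it fused} if $s(x)=0$. The state of
a loopless matroid is the one in which the fused pairs are those whose
two elements are parallel.

A {\it block} is a union of cells of one of the four types below, where
$\{a\}$ and $\{c\}$ are singleton cells. Each block comes with certain
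triples, its {\it basic lines}, and with a condition on states.
$$
\begin{array}{l|l|l|l}
\text{type} & \text{elements} & \text{basic lines} & \text{condition}\\
\hline
\text{anchor} & x,x',a & xx'a & \text{none}\\
\text{relay} & x,x',y,y',c & xyc,\ x'y'c & s(x)=s(y)\\
\text{sum} & x,x',y,y',z,z' & xyz,\ x'y'z' & s(x)+s(y)+s(z)\neq 1\\
\text{product} & x,x',y,y',z,z' & xyz,\ x'yz',\ xx'y' & s(z)=s(x)s(y)
\end{array}
$$
A {\it network} on $S$ is a collection of blocks such that
\begin{enumerate}[(N1)]
\item two blocks have at most one cell in common;
\item each pair is contained in exactly one basic line.
\end{enumerate}
We write the basic line containing the pair $x$ as $\{x,x',h(x)\}$, and call
the block to which this line belongs the {\it home} of $x$. In any other
block containing it, the pair is {\it foreign}. Thus all pairs of a block
are foreign, except for the pair $x$ of an anchor or a product. A state
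is {\it admissible} if it satisfies the conditions of all the blocks. The
constant states $\zero$ and $\one$ are admissible.

Suppose that $s$ satisfies the condition of a block $B$. We define a
loopless matroid $B_s$ on $B$, of rank at most three, whose only nontrivial
parallel classes are the fused pairs.
\begin{enumerate}[(B1)]
\item If all pairs of $B$ are split, the long lines of $B_s$ are the basic
lines.
\item If $B$ is a sum with exactly one fused pair, the long lines are the
two three-point lines spanned by the basic lines. They meet at the fused
pair.
\item If $B$ is a product with $x,z$ fused and $y$ split, then $x,y,z$ are
collinear and $y'$ is not on their line.
\item In all other cases $B_s$ has rank two.
\end{enumerate}
In every case the basic lines are dependent, and a split foreign pair lies
in no dependent triple. These two properties characterize the matroids
$B_s$, in the following sense.

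\begin{lem}\label{lem:local}
Let $L$ be a loopless matroid of rank at most three on a block $B$, with
state $s$. Suppose that
\begin{enumerate}[\rm (i)]
\item elements of different cells are not parallel;
\item the basic lines of $B$ are dependent;
\item no split foreign pair lies in a dependent triple.
\end{enumerate}
Then $s$ satisfies the condition of $B$, and $L=B_s$.
\end{lem}
\begin{proof}
By (i) and (ii), each basic line has rank exactly two. By (iii), a foreign
pair is fused whenever it is collinear with a third element. For an anchor
there is nothing more to prove.

If one pair of a relay is fused, or two pairs of a sum are fused, then the
two basic lines span the same line. Hence $L$ has rank two and all pairs
are fused.

Let $B$ be a product. If $x$ is fused, then $xyz$ and $x'yz'$ span the same
line, so $z$ is fused, and $y'$ lies on this line exactly when $y$ is fused.
This gives (B3) or (B4). Now let $x$ be split. If $y$ is fused, then the
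line through $x$ and $x'$ contains $y$, and therefore $z$ and $z'$; so $L$
has rank two and $z$ is fused. If $z$ is fused, then $xyz$ and $x'yz'$ span
the same line. It contains $x$ and $x'$, and therefore $y'$; so $L$ has rank
two and $y$ is fused.

Thus $s$ satisfies the condition of $B$, and it remains to exclude
additional dependent triples in cases (B1) and (B2). Such a triple
contains no foreign pair. By inspection of the table, it has two elements
on some basic line. These are not parallel, so its third element $u$ lies
in the span of that basic line in $L$, although not in $B_s$.

In a relay or a sum, $u$ is the partner of an element of the basic line,
and their pair is split, contrary to (iii). In a product with all pairs
split, suppose first that the basic line is $xyz$ or $x'yz'$. Its span then
contains one of the three pairs. If it contains $x$ and $x'$, it also
contains $y'$, so in any event it contains a foreign pair, contrary to
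(iii). If the basic line is $xx'y'$, then $u$ is $y$, $z$ or $z'$. In each
case the span contains both $y$ and $y'$, which is again impossible.
\end{proof}

For an admissible state $s$, let $L_s$ be the loopless matroid of rank at
most three on $S$ whose nontrivial parallel classes are the fused pairs,
and whose long lines are those of all the $B_s$. This is well defined.
Indeed, by (N1), if long lines from different blocks shared two points,
these would form a split pair; but this pair is foreign in one of the two
blocks, and lies on no long line there. No block contains four cells, so
$L_s$ has rank three. Its dependent triples are those that contain a fused
pair, together with those that are dependent in some $B_s$. In particular,
a triple is dependent in $L_\zero$ if and only if it contains a pair or lies
in a block. Hence, by (N1),
\begin{equation}\label{eq:home}
\{x,h(x),u\} \text{ is a basis of } L_\zero,
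\text{ for every } u \text{ outside the home of } x.
\end{equation}

\begin{thm}\label{thm:network}
For any network, the map $s\mapsto L_s$ is an isomorphism from the poset of
admissible states, ordered componentwise, onto the interval
$[L_\zero,L_\one]$ of $\cw$.
\end{thm}
\begin{proof}
Let $s\leq t$ be admissible. The conditions in the table show that, on each
block $B$, either $s$ and $t$ agree, or $t$ is identically $1$, or $s$ is
identically $0$. In each case the dependent triples of $B_t$ are dependent
in $B_s$. Pairs fused in $t$ are fused in $s$, and so $L_s\leq L_t$.
Conversely, if $L_s\leq L_t$, then elements parallel in $L_t$ are parallel
in $L_s$, and so $s\leq t$.

Now let $L$ be any matroid with $L_\zero\leq L\leq L_\one$, and let $s$ be its
state. The first inequality shows that $L$ is loopless and that elements of
different cells are not parallel. The second shows that the basic lines
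are dependent. If $x$ is split and $\{x,x',u\}$ is dependent, then both $u$
and $h(x)$ lie on the line through $x$ and $x'$. By \eqref{eq:home}, $u$
belongs to the home of $x$.

It follows from this and (N1) that Lemma \ref{lem:local} applies to $L|B$,
for each block $B$. Hence $s$ is admissible and $L|B=B_s$. A dependent
triple of $L$ that lies in no block is dependent in $L_\zero$, and so contains
a pair. By the preceding paragraph this pair is fused. Therefore $L=L_s$.
\end{proof}

\begin{exa}
A sum with an anchor on each of its pairs is a network on nine elements.
The matroid $L_\one$ consists of two disjoint three-point lines, matched by
three further three-point lines. The admissible states are $000$, $110$,
$101$, $011$ and $111$. Thus $(L_\zero,L_\one)$ is an antichain of three
matroids, and $\mu(L_\zero,L_\one)=2$.
\end{exa}

\section{Intervals in the weak order}\label{sec:intervals}

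We now associate a network to a formula $\phi$. First we rewrite $\phi$ using
only the sum and product conditions. For variables with values in
$\{0,1\}$, the equation $w=u\wedge v$ is a product condition. So is the
inequality $u\leq v$, in the form $u=uv$. The equation $w=u\vee v$ is
equivalent to the two conditions
\begin{equation}\label{eq:or}
u+v+w\neq 1\qquad\text{and}\qquad u\leq w.
\end{equation}
Introduce two new variables $p$ and $q$, and require that $q\leq v_j\leq p$
for all $j$. For each clause of $\phi$, with negated variables $v_i$, for
$i\in I$, and unnegated variables $v_j$, for $j\in J$, require that
$$
p\wedge\bigwedge_{i\in I}v_i\ \leq\ q\vee\bigvee_{j\in J}v_j,
$$
using an auxiliary variable for each partial conjunction and disjunction.
If $p=0$, all variables are $0$, and if $q=1$, all are $1$. The solutions with
$p=1$ and $q=0$ correspond to the satisfying assignments of $\phi$. The
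auxiliary variables are increasing functions of the others, so the poset of
solutions is $\Sol(\phi)$ with a new minimum and a new maximum adjoined.

For each variable of this system take a pair, with an anchor. For each sum
or product condition take a block of that type on three new pairs, which
we call a {\it gate}, and put an anchor on each of its foreign pairs.
Finally, for each pair $x$ of a gate, take a new anchored pair, called a
{\it junction}. Join the junction by one relay to $x$, and by another to the
pair of the variable that $x$ represents. Every anchor and relay has its own
singleton cell. Conditions (N1) and (N2) hold, and we call the result the
{\it network of $\phi$}. It can be constructed in polynomial time. Relays
enforce equality, so Theorem \ref{thm:network} gives
\begin{equation}\label{eq:sol}
(L_\zero,L_\one)\cong\Sol(\phi).
\end{equation}

\begin{pro}\label{pro:rep}
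For the network of $\phi$, each $L_s$ is representable over every infinite
field.
\end{pro}
\begin{proof}
By a {\it node} we mean a gate, a junction or the pair of a variable,
together with its anchors. The nodes are disjoint, and cover all elements
except the singletons of the relays. The relays are the edges of a simple
graph on the nodes. Each edge has exactly one junction as an end, so this
graph has no triangle.

The restriction of $L_s$ to a node is representable. Indeed, each $B_s$ has
at most two long lines or is a triangle with a further point on each side.
The singleton of an anchor is a general point of the line through its pair,
if the pair is split, and a general point of the plane otherwise. Choose
such a configuration in the projective plane for each node, and move these
configurations by independent generic projective transformations. Place the
singleton $c$ of a relay at the intersection of the lines $xy$ and $x'y'$
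if its pairs are split, and at a generic point of $xy$ if they are fused.
All dependencies of $L_s$ then hold. As the field is infinite, it suffices
to show that no independent set $T$ of $L_s$ is dependent identically in the
parameters. We may assume that $|T|\geq 2$ and that $T$ does not lie in a
node.

An element of a node depends only on that node. The singleton of a relay
depends on its two end nodes, and on a parameter of its own if the pairs
are fused. Varying any one node on which an element depends, together with
its own parameter if it has one, moves the element over a dense subset of
the plane. Hence, if some member of $T$ is the only one to depend on a
certain node, it lies outside the span of the others. This settles the case
$|T|=2$. Since the graph of nodes is simple and has no triangle, it also
settles the case $|T|=3$, unless $T=\{c,u,v\}$, where $c$ is the singleton of
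a relay and $u,v$ lie in its two end nodes.

Let $v$ lie in the junction node $\{y,y',a\}$, and $u$ in the node containing
$x,x'$. If $v=y$, then the line through $c$ and $v$ is a generic line
through $x$. It contains $u$ only if $u$ and $x$ are the same point, in which
case $T$ is dependent in $L_s$. The case $v=y'$ is the same. If $v=a$, then $v$
can be moved along the line $yy'$, or over the whole plane if $y$ is fused,
while $c$ and $u$ remain fixed. Since $u$ is not on the line $yy'$, the triple
is generically independent.
\end{proof}

The following theorem is the central result of the article.

\begin{thm}\label{thm:main}
For every finite poset $P$ there are matroids $M<N$ of rank three such that
\begin{enumerate}[\rm (a)]
\item the open interval $(M,N)$ in $\cw$ is isomorphic to $P$;
\item the map $L\mapsto e_L$ is an isomorphism from $[M,N]$ onto the interval
$[e_M,e_N]$ in $\cm$;
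\item every matroid in $[M,N]$ is irreducible, and is representable over
every infinite field.
\end{enumerate}
If $P=\Sol(\phi)$, then $M$ and $N$ can be constructed from $\phi$ in polynomial
time.
\end{thm}
\begin{proof}
By Proposition \ref{pro:sol} we may assume that $P=\Sol(\phi)$. Number the
elements of the network of $\phi$ from $1$ to $n$, and put
$$
b=7n^3\qquad\text{and}\qquad m_i=b+2ni^2+i.
$$
The $m_i$ are distinct, and $b\leq m_i<3b/2$. For $i\neq j$, the sum $m_i+m_j$
determines $i+j$ and $i^2+j^2$, and hence the set $\{i,j\}$. Let $\widehat L_s$
be obtained from $L_s$ by replacing each element $i$ with $m_i$ parallel
copies, and set $M=\widehat L_\zero$ and $N=\widehat L_\one$.

Any matroid in $[M,N]$ is loopless, and the copies of each element are
parallel in it. It is therefore determined by its restriction to one copy
of each element, and this restriction belongs to $[L_\zero,L_\one]$. Thus (a)
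follows from \eqref{eq:sol}. Statement (c) follows from Lemma
\ref{lem:irred} and Proposition \ref{pro:rep}.

For (b), suppose that $\widehat L_s\leq\sigma\widehat L_t$, for a permutation
$\sigma$ of the ground set. Each point of $\widehat L_s$ is then a union of
points of $\sigma\widehat L_t$. A point of size $m_i$ can only be the image of
the point of that size. A point of size $m_i+m_j$ can only be the image of
the point of that size, or the union of the images of the points of sizes
$m_i$ and $m_j$. Hence $\sigma$ maps each point of $\widehat L_s$ onto itself.
It is therefore an automorphism of $\widehat L_s$, and
$\widehat L_s\leq\widehat L_t$. This shows that $L\mapsto e_L$ is an order
embedding of $[M,N]$.

Finally, any class in $[e_M,e_N]$ has a representative $L$ with
$M\leq L\leq\sigma N$, for some $\sigma$. We have just seen that $\sigma$ is an
automorphism of $M$, and so $\sigma^{-1}L\in[M,N]$.
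\end{proof}

Adjoining isthmi gives (a) in every rank greater than three, and duality
gives it in every corank at least three. Rank three cannot be lowered in
the theorem: an irreducible matroid of rank two is loopless, so the
intervals above it are dual to intervals of a partition lattice.

Taking for $P$ the poset of nonempty faces of a simplicial complex, we see
that every compact polyhedron is homeomorphic to the complex of chains of
an open interval in $\cw$. In particular, these intervals have arbitrary
finitely presented fundamental groups and arbitrary torsion in homology.
The efficiency of the construction has the following consequences.

\begin{cor}\label{cor:mobius}
For matroids $M<N$ of rank three,
\begin{enumerate}[\rm (a)]
\item deciding whether $N$ covers $M$ in $\cw$ is {\rm coNP}-complete;
\item computing $\mu_\cw(M,N)$ is {\rm GapP}-complete;
\item deciding whether $\mu_\cw(M,N)=0$ is ${\rm C}_={\rm P}$-complete.
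\end{enumerate}
Each problem remains hard when $M$ and $N$ are irreducible and
representable over $\mathbb Q$.
\end{cor}
\begin{proof}
On $n$ elements, a chain of matroids of rank three has at most $\binom n3$
members, and can be checked in polynomial time. With Theorem \ref{thm:hall},
this places each problem in the stated class. For the matroids constructed
from $\phi$ in Theorem \ref{thm:main}, $N$ covers $M$ if and only if $\phi$ is
unsatisfiable, which proves (a). If $f$ is in GapP, then so is $f+1$. By
Theorem \ref{thm:gap} and Proposition \ref{pro:euler}, we can construct from
an input $t$ a formula $\psi$ with $\chi(\Sol(\psi))=f(t)+1$. The matroids
constructed from $\psi$ satisfy $\mu_\cw(M,N)=f(t)$, which proves (b) and (c).
\end{proof}

\section{Oriented matroids}

An oriented matroid of rank three on $S$ is given by a {\it chirotope}
$\omega\colon S^3\to\{0,1,-1\}$, determined up to global sign. In the weak
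order, $\omega'\leq\omega$ if, for a suitable choice of sign, $\omega'$ is
obtained from $\omega$ by replacing some values with zero. We use the
following criterion \cite[Theorem 3.6.2]{blswz:om}: an alternating map is a
chirotope if its support is the set of ordered bases of a matroid and it
satisfies the three-term Grassmann--Pl\"ucker sign conditions. In rank
three, the six triples in such a condition have an element in common. It is
therefore enough to find, for each $e\in S$ separately, real vectors whose
determinants have the prescribed signs on the triples containing $e$.

\begin{thm}\label{thm:oriented}
Every finite poset is isomorphic to an open interval in the weak order on
oriented matroids of rank three.
\end{thm}
\begin{proof}
Consider the network of a formula $\phi$. We construct an alternating sign
function $\omega$ on the bases of $L_\one$ such that, for every admissible $s$,
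its restriction $\omega_s$ to the bases of $L_s$, extended by zero, is a
chirotope. This suffices. By Theorem \ref{thm:network}, any oriented matroid
between $\omega_\zero$ and $\omega_\one$ has some $L_s$ as its underlying matroid,
and hence equals $\omega_s$. The theorem then follows from \eqref{eq:sol} and
Proposition \ref{pro:sol}.

By Proposition \ref{pro:rep}, there is a representation $(v_e)$ of $L_\zero$
in $\mathbb R^3$, and we may take $v_{x'}=v_x$ for all pairs. Given small
numbers $\delta_x\geq0$, one for each pair, put
$$
v_{x'}(\delta)=v_x+\delta_x\,v_{h(x)}(\delta),
$$
and $v_e(\delta)=v_e$ for all unprimed elements $e$, singletons included. The
definition is not circular, because the pair $y$ of a product has an anchor.
We write $[efg]$ for $\det(v_e(\delta),v_f(\delta),v_g(\delta))$. The pair $x$
is split in this configuration exactly when $\delta_x>0$. All basic lines are
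automatically dependent, except for one in each relay or gate. Each relay or
gate thus imposes one equation on $\delta$:
\begin{align*}
\text{relay:}&& [x'y'c]&=0, &\text{that is,}\quad
 \delta_y&=-\delta_x\,\frac{[h(x)\,y\,c]}{[x'\,h(y)\,c]};\\
\text{sum:}&& [x'y'z']&=0, &\text{that is,}\quad
 \delta_z&=-\frac{\delta_x[h(x)\,y'z]+\delta_y[x\,h(y)\,z]}{[x'y'\,h(z)]};\\
\text{product:}&& [x'yz']&=0, &\text{that is,}\quad
 \delta_z&=-\delta_x\delta_y\,\frac{[h(y)\,y\,z]}{[x'y\,h(z)]}.
\end{align*}
Here $y$ is taken to be the junction of the relay. In each case the right
side does not involve the unknown on the left, and all brackets on the right
are nonzero at $\delta=0$, by \eqref{eq:home}.

We may arrange that the coefficients of $\delta_x$, $\delta_y$ and
$\delta_x\delta_y$ in these expressions are positive near $\delta=0$. For the
gates, which are disjoint, we change the signs of the vectors of their anchor
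singletons as necessary. For a relay, take $v_c=v_x+\tau v_y$. At $\delta=0$
the numerator is independent of $\tau$ and the denominator is proportional to
$\tau$. Generic values of the parameters $\tau$, with any prescribed signs,
give a representation of $L_\zero$, so we can choose these signs as required.

We next define $\omega$, and verify the following statement for each ordered
triple $T$ of distinct elements.
\begin{quote}
$(*)$\ Suppose that $s$ is admissible, that $\delta$ is sufficiently small, and
that $\delta_x>0$ exactly when $s(x)=1$. If $T$ lies in a relay or gate, suppose
also that $\delta$ satisfies the equation of that block. Then
$\sign[T]=\omega_s(T)$.
\end{quote}
First let $T$ lie in no relay or gate. If $T$ is a basis of $L_\zero$, let
$\omega(T)$ be its sign at $\delta=0$. If $T$ is an anchor, then $[T]=0$.
Otherwise, up to order, $T=(x,x',u)$ with $u$ outside the home of $x$. Then
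$[T]=\delta_x[x\,h(x)\,u]$, and we let $\omega(T)$ be the sign of the last
bracket at $\delta=0$. In each case $(*)$ holds.

Now let $T$ lie in a relay or gate $B$. For a small nonnegative solution
$\delta$ of the equation of $B$, the vectors indexed by $B$ satisfy the
hypotheses of Lemma \ref{lem:local}; hypothesis (iii) follows from
$[xx'u]=\delta_x[x\,h(x)\,u]$ and \eqref{eq:home}. So they represent $B_s$,
where $s$ is their state. These solutions are parametrized by all the
coordinates of $\delta$ other than the one on the left of the equation, ranging
over a cube $[0,\eta]^j$. In the interior of the cube all pairs are split.
Hence $[T]$ has constant sign there, and we take this sign as $\omega(T)$. By
continuity, on the boundary $[T]$ has the same sign or vanishes, and it
vanishes exactly when $T$ is dependent in $B_s$. This proves $(*)$.

Finally, fix an admissible $s$ and an element $e$. By \eqref{eq:or}, each sum
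gate satisfies $s(z)=s(x)\vee s(y)$. So the equation of each gate has
arbitrarily small solutions that are positive exactly on its split pairs;
choose one for every gate. The relays containing $e$, if there are any, form
a tree on the pairs, and at most one pair of this tree belongs to a gate. By
the intermediate value theorem, the equation of a relay can be solved for
either of its two unknowns when the other is small, and the two are zero or
positive together. We can therefore solve these equations one after another
along the tree, beginning at the gate if there is one. Choose the remaining
coordinates of $\delta$ small, and positive exactly on the split pairs. By $(*)$,
$\sign[T]=\omega_s(T)$ for all $T$ containing $e$. Hence $\omega_s$ is a chirotope.
\end{proof}

\section{Coefficients of primitive elements}

We work over a field of characteristic zero. The matroid-minor coalgebra $C$
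has the labeled matroids as a basis, and the coproduct of a matroid $M$ on $S$
is $\sum_{U\subseteq S}M|U\otimes M/U$. The map $M\mapsto e_M$ projects $C$
onto the matroid-minor Hopf algebra $H$. Let $\ccr_M$ consist of $M$ and the
reducible members of $\cw_M$, write $\mu_\ccr$ for its M\"obius function, and
put
$$
w_M=\sum_{N\in\cw_M}\mu_\cw(M,N)\,N
\qquad\text{and}\qquad
r_M=\sum_{N\in\ccr_M}\mu_\ccr(M,N)\,N.
$$
For irreducible $M$, let $p_M$ be the image of $r_M$ in $H$.

\begin{thm}[\cite{crsc:pem}]\label{thm:cs}
As $M$ ranges over the irreducible matroids, each of the families $w_M$ and
$r_M$ is a basis for the primitive elements of $C$. The $p_M$, one for each
irreducible isomorphism class, are a basis for the primitive elements of $H$.
\end{thm}

Corollary \ref{cor:mobius} determines the complexity of the coefficients of
$w_M$. It gives no information about $r_M$, since the intervals of Theorem
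\ref{thm:main} contain no reducible matroid. We therefore begin with a formula
for $r_M$. Extend each $\varphi_U$ linearly to the span of the matroids on $S$,
and let $\Pi$ be the product, in any fixed order, of the operators
$1-\varphi_U$, over all nonempty proper subsets $U$ of $S$. Taking a high power
of such a product is a familiar way to obtain idempotents in the algebra of a
$\mathcal J$-trivial monoid; see \cite{dhst:rtf}.

\begin{pro}\label{pro:power}
If $M$ is irreducible, then $r_M=\Pi^k(M)$ for all large $k$. In particular,
every matroid occurring in $r_M$ is obtained from $M$ by a sequence of the
operators $\varphi_U$.
\end{pro}
\begin{proof}
Let $U$ be nonempty and proper. Since $r_M$ is primitive, the part of its
coproduct with left ground set $U$ is zero. Applying the free product gives
$\varphi_U(r_M)=0$. Hence $\Pi(r_M)=r_M$. The span of the reducible matroids is
invariant under each $1-\varphi_U$, and these operators are triangular with
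respect to the weak order. At any reducible matroid, one of them has diagonal
entry zero. Thus $\Pi$ is nilpotent on this span, which contains $r_M-M$.
\end{proof}

Let $0<r<|S|$, and let $\ch$ be a family of $r$-subsets of $S$, no two of which
share $r-1$ elements. The remaining $r$-subsets are the bases of a {\it sparse
paving} matroid $M[\ch]$. The matroids above it are the $M[\cg]$, for
$\cg\subseteq\ch$. In each of them, sets of size less than $r$ are independent
and sets of size greater than $r$ span. It follows from \eqref{eq:phi} that
\begin{equation}\label{eq:sparse}
\varphi_U(M[\cg])=M[\{X\in\cg: X\subseteq U\text{ or }U\subseteq X\}].
\end{equation}

\begin{pro}\label{pro:sparse}
If $M=M[\ch]$ is irreducible, then
$$
r_M=\sum_{A,B\subseteq S}(-1)^{|A|+|B|}\,
M[\{X\in\ch: A\subseteq X\subseteq S\setminus B\}].
$$
\end{pro}
\begin{proof}
By \eqref{eq:sparse}, the $\varphi_U$ act as commuting idempotents on the span of
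$\cw_M$, and so $r_M=\Pi(M)$. The operator $\varphi_{\{e\}}$ retains the members of
$\cg$ that contain $e$, and $\varphi_{S\setminus e}$ retains those that avoid $e$.
If $|U|\leq r$ and $e\in U$, then $\varphi_U\varphi_{\{e\}}=\varphi_U$. If
$|U|\geq r$ and $e\notin U$, then $\varphi_U\varphi_{S\setminus e}=\varphi_U$.
Hence all other factors of $\Pi$ are absorbed by
$\prod_{e\in S}(1-\varphi_{\{e\}})(1-\varphi_{S\setminus e})$, and the result
follows on expanding this product.
\end{proof}

The graph in the next proof is adapted from the one used by Roune and
S\'aenz-de-Cabez\'on \cite{rosa:cae} to show that Euler characteristics of
simplicial complexes are hard to compute.

\begin{thm}\label{thm:r}
Given formulas $\phi_0$ and $\phi_1$, one can construct in polynomial time a
simple irreducible matroid $M$ of rank three, and isomorphic matroids
$N_0,N_1\in\ccr_M$, such that the coefficient of $N_i$ in $r_M$ is
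$\gap(\phi_i)$, and the coefficient of their isomorphism class in $p_M$ is
$\gap(\phi_0)+\gap(\phi_1)$.
\end{thm}
\begin{proof}
By adding variables that are forced to be zero, we may assume that both
formulas have variables $v_1,\dots,v_k$. Add a new variable $v_0$ to each clause
of $\phi_0$, and its negation to each clause of $\phi_1$. The conjunction $\phi$
of all these clauses reduces to $\phi_i$ when $v_0=i$.

Form a graph $\Gamma$ as follows. For $0\leq j\leq k$ take a triangle with
vertices $(j,0)$, $(j,1)$ and $(j,*)$. For each clause of $\phi$ take a vertex,
adjacent to those $(j,b)$ for which $v_j=b$ satisfies the clause. Take also two
adjacent vertices, both joined to $(1,0)$. We claim that
\begin{equation}\label{eq:indep}
\sum_{I\ni(0,i)}(-1)^{|I|}=(-1)^{k+1}\gap(\phi_i),
\end{equation}
where $I$ ranges over the independent sets of $\Gamma$. Group the terms by the
set of vertices $(j,b)$ in $I$ with $b\in\{0,1\}$. If some $j$ is not
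represented, the terms cancel on adding or removing $(j,*)$. Otherwise these
vertices specify an assignment. If it fails some clause, the terms cancel on
adding or removing the vertex of that clause. For a satisfying assignment, only
the last two vertices can be added to $I$. They contribute a factor $1$ if
$v_1=0$, and $1-2=-1$ if $v_1=1$. This proves \eqref{eq:indep}.

Let $\ck$ be the four lines of a complete quadrilateral on six new elements, one
of which we call $o$. Enlarge $\Gamma$ by joining $o$ to $(0,0)$ and $(0,1)$. For
each edge $f=uv$ of the enlarged graph, take new elements $f_1,f_2,f_3$ and the
triples $\{u,v,f_1\}$ and $\{f_1,f_2,f_3\}$. Let $\ch$ consist of $\ck$ and all
these triples. No two of them share two elements, so $M=M[\ch]$ is a simple
matroid of rank three. The triples cover the ground set and have no element in
common, so $M$ is irreducible by \eqref{eq:sparse}. Let $X_i$ be the triple
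containing $o$ and $(0,i)$, and put $N_i=M[\ck\cup\{X_i\}]$.

The $N_i$ are isomorphic, and they are reducible because their triples do not
cover the ground set. They are the only members of their class in $\cw_M$.
Indeed, each element of a complete quadrilateral lies on two of its lines. This
excludes first the triples $\{f_1,f_2,f_3\}$ and then the triples $\{u,v,f_1\}$,
so $\ck$ is the only complete quadrilateral in $\ch$; and only $X_0$ and $X_1$
meet it.

We compute the coefficient of $N_i$ by Proposition \ref{pro:sparse}. The set $A$
must be empty, and $B$ must avoid $X_i$ and the members of $\ck$, and meet every
other triple. For each edge $f=uv$, sum first over $B\cap\{f_1,f_2,f_3\}$. The
edge belonging to $X_i$ contributes $-1$. Any other edge contributes $-1$ if $B$
meets $\{u,v\}$, and $0$ otherwise. In the surviving terms, the vertices of
$\Gamma$ outside $B$ form an arbitrary independent set containing $(0,i)$. By
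\eqref{eq:indep}, the coefficient is $\pm\gap(\phi_i)$, with a sign that depends
only on $k$ and the numbers of vertices and edges. If the sign is negative, we
add to $\ch$ a triple of new elements. This multiplies both coefficients by $-1$
and leaves the rest of the argument unchanged.
\end{proof}

The last two parts of the following corollary concern the two characterization
problems posed in \cite[Section 7]{crsc:pem}.

\begin{cor}\label{cor:support}
For simple irreducible matroids $M$ of rank three, and $N\in\ccr_M$,
\begin{enumerate}[\rm (a)]
\item computing the coefficient of $N$ in $r_M$, or of $e_N$ in $p_M$, is
{\rm GapP}-hard;
\item deciding whether $N$ has coefficient zero in $r_M$ is
${\rm C}_={\rm P}$-hard;
\item deciding whether $e_N$ has coefficient zero in $p_M$ is
${\rm C}_={\rm P}$-hard, even when $N$ has coefficient one in $r_M$.
\end{enumerate}
Hence neither decision problem belongs to the polynomial hierarchy, unless the
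hierarchy collapses.
\end{cor}
\begin{proof}
Let $f$ be in GapP, let $t$ be an input, and apply Theorems \ref{thm:gap} and
\ref{thm:r}, taking $N=N_0$. For (a) and (b), choose formulas with gaps $f(t)$ and
$0$. For (c), choose formulas with gaps $1$ and $f(t)-1$.
\end{proof}

In particular, barring such a collapse, the support of $r_M$ cannot be described
in rank three by any polynomial-time condition preceded by a fixed number of
quantifiers over subsets, orderings of the ground set, intermediate matroids or
chains of matroids.

\section{Further work}

Theorem \ref{thm:main} determines the possible intervals $[M,N]$, but in our
construction $N$ is far from uniform. We have not determined which homotopy types
occur for the open interval between $M$ and the uniform matroid, nor the
complexity of the corresponding coefficient of $w_M$.

Parallel elements cannot be avoided in Theorem \ref{thm:main}. If $M$ is simple
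of rank three, then the triples dependent in both of two members of $\cw_M$ are
the dependent triples of a matroid, so $\cw_M$ and all its intervals are lattices.
It is natural to ask whether every finite lattice is an interval of this
kind, which would sharpen the theorem of Hartmanis.

Finally, the proof of Theorem \ref{thm:oriented} solves the equations of the
relays only around one element at a time. It does not produce a single family of
configurations that specializes to all the $L_s$. Thus, although all the matroids
in our intervals are representable, we do not know which posets are intervals
when representable matroids are ordered by inclusion of the closures of their
realization spaces.

\end{document}
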